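# The Sharp Sparsity Threshold and Minimax Rates for Individualized Quantile Treatment Effects in High-dimensional Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A treatment may act differently on different individuals and on different parts of the outcome distribution. The individualized quantile treatment effect (IQTE) describes both kinds of variation. In sparse quantile regression, Sun and Xia (2025) approximate a debiased IQTE estimator by a Gaussian process when the sparsity satisfies $s=o(n^{2/7}/(\log p)^{10/7})$. We construct an estimator with the same property under $s\log p=o(n^{4/9})$, for every loading vector and under weaker smoothness assumptions. We then prove that, under these assumptions, this sparsity condition is necessary for any estimator. In the smaller model of Sun and Xia it is necessary up to a factor of at most $(\log n)^{1/9}$. Hence the condition $s\log p=o(\sqrt n)$ from linear regression is not sufficient. Below the threshold, we determine the minimax length of confidence intervals and the minimax detection boundary for every loading vector, up to constants. Above it, for sparse unit loadings and $s\le p^\nu$ with $\nu<1/2$, both are of order $(s\log p/n)^{9/10}$. With smoothness of order $m$ in place of two, the threshold becomes $n^{2m/(4m+1)}$.

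**Keywords:** Debiased estimator; Minimax lower bound; Quantile regression; Sparsity function; Weak convergence.

## 1 Introduction

Decisions in medicine and public policy often concern a particular individual, and often depend on the tails of the outcome as much as on its mean. Conditional quantiles address both needs. When there are many covariates, inference on conditional quantiles relies on sparsity, so it is important to know how much sparsity is required.

### 1.1 Related Works

We observe two independent samples. In group $k=1,2$, the pairs $(X_{k,i},Y_{k,i})\in\mathbb R^p\times\mathbb R$, $1\le i\le n_k$, are i.i.d. with conditional quantiles
$$Q_k(t\mid X)=X^\top\beta_k(t),\qquad t\in(0,1),\tag{1}$$
where $\beta_k(t)$ is $s_k$-sparse. For a loading vector $x\neq0$ describing a new individual, the IQTE is
$$\Delta_\tau=x^\top\{\beta_1(\tau)-\beta_2(\tau)\}.$$

In linear regression, debiasing yields asymptotic normality when $s\log p=o(\sqrt n)$ (Zhang and Zhang, 2014; Javanmard and Montanari, 2014). Cai and Guo (2017) show that the minimax interval length for sparse unit loadings is $n^{-1/2}+s\log p/n$. Cai, Cai and Guo (2021) give a procedure that is valid for every loading. For general loadings, sharp rates are known in the sequence model (Xie and Huang, 2025, extending Collier et al., 2017). In linear regression with $s\log p\lesssim\sqrt n$, Xie and Huang (2026) determine them up to logarithmic factors.

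Debiased quantile regression is studied by Zhao et al. (2015), Bradic and Kolar (2017) and Yan et al. (2023), among others. Under heteroscedasticity, Belloni et al. (2019) treat a single coefficient, with conditions that include $s\log p=o(n^{1/3})$ and an approximately sparse auxiliary regression. Giessing and Wang (2023) treat the IQTE and assume an approximately sparse dual solution.

The closest work is Sun and Xia (2025), which needs no auxiliary sparsity. Its main theorem is a Gaussian approximation, uniform in $\tau$, under $s_k=o(n_k^{2/7}/(\log p)^{10/7})$. In that range it also gives minimax rates for loadings with $O(s_1+s_2)$ nonzero entries. We know of no earlier lower bound that separates the sparsity requirement of quantile regression from that of linear regression.

### 1.2 Our Contributions

First, we extend the Gaussian approximation to $s_k\log p=o(n_k^{4/9})$ (Theorem 3.3). The main new ingredient is a direct estimator of the sparsity function, that is, the reciprocal of the conditional density at the quantile. The procedure uses only convex programs and does not need to know $s_k$.

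Second, we show that the exponent $4/9$ is optimal (Theorem 3.5). The least favorable distributions satisfy (1) exactly at all quantile levels.

Third, we obtain minimax rates without logarithmic gaps, for all loadings below the threshold and for sparse loadings above it (Theorem 3.6).

### 1.3 Outline of the Paper

Section 2 describes the procedures, Section 3 states the results, and Section 4 discusses what remains open. All proofs are in the Appendix.

### 1.4 Notation

We omit $k$ when only one group is involved. Fix an integer $m\ge2$; the setting of Sun and Xia corresponds to $m=2$. Put
$$\lambda=\sqrt{\frac{\log p}{n}},\qquad \epsilon=\sqrt{\frac{s\log p}{n}},\qquad \rho=\epsilon^{\frac{4m+1}{2m+1}},\qquad \omega=\frac{2m}{4m+1}.$$
Then
$$\sqrt n\,\rho=(s\log p/n^{\omega})^{(4m+1)/(4m+2)}.\tag{2}$$
Label the coordinates so that $|x_1|\ge\dots\ge|x_p|$, and define
$$\|x\|_{(q)}=\Big(\sum_{j\le q\wedge p}x_j^2\Big)^{1/2},\qquad \Psi_s(x)=\|x\|_{(s^2)}+s\max_{s^2<j\le p}|x_j|\sqrt{\log(ej/s^2)},$$
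where an empty maximum is zero. Since $\log(ey)\le y$, we have $\Psi_s(x)\le2\|x\|_2$.

Let $\varphi_t(y)=t-\mathbb I\{y\le0\}$ and $\ell_t(y)=y\varphi_t(y)$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $z_t=\Phi^{-1}(t)$. The sub-Gaussian norm is $\|\cdot\|_{\psi_2}$, and $e_j$ is the $j$th basis vector. The compact interval $\mathcal U$ lies in the interior of a compact interval $\overline{\mathcal U}\subset(0,1)$.

Throughout, $n_k\to\infty$, $p\ge n_k$, $s_k\ge3$ and $s_k\log p=o(n_k)$. After discarding at most five observations, $n_k$ is divisible by six. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n_k,p,s_k$ or $x$.

## 2 Methodology

### 2.1 Estimation of the IQTE

For responses $R_i$ and an index set $I$, let $\mathrm{QR}_I(R,u,\mu)$ denote a minimizer of
$$b\mapsto|I|^{-1}\sum_{i\in I}\ell_u(R_i-X_i^\top b)+\mu\|b\|_1 .$$
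Let $J=\lceil m/2\rceil$. Let $c_1,\dots,c_J$ solve the Vandermonde system $\sum_jc_jj=1$ and $\sum_jc_jj^l=0$ for $l=3,5,\dots,2J-1$. For $m=2$, this is just $J=c_1=1$. Let $\mathcal G$ consist of $n$ equally spaced points of $\mathcal U$, including its endpoints.

**Algorithm 1** (one group).

**Input:** a loading $x$, a bandwidth $h$ and a constant $A$. Split the sample into folds $I_1,I_2,I_3$ of size $N=n/3$. For each $t\in\mathcal G$, carry out the following steps.

*Step 1. Pilot.* Compute $\hat\beta(u)=\mathrm{QR}_{I_1}(Y,u,A\lambda)$ for $u=t+jh$, $|j|\le J$.

*Step 2. Sparsity function.* For $1\le j\le J$, compute
$$R^{(j)}_i=\Big|Y_i-X_i^\top\frac{\hat\beta(t+jh)+\hat\beta(t-jh)}2\Big|,\qquad \hat b_j=\mathrm{QR}_{I_2}\big(R^{(j)},2jh,A\lambda\sqrt{jh}\big).$$
Set $\hat\gamma(t)=h^{-1}\sum_jc_j\hat b_j$. For $i\in I_3$, let $\hat\eta_i(t)$ be $X_i^\top\hat\gamma(t)$ clipped to $[1/A,A]$.

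*Step 3. Weights.* Let $\hat w(t)$ minimize $\sum_{i\in I_3}\hat\eta_i(t)^2w_i^2$ over the set $\mathcal W$ of vectors satisfying
$$\Big\|\frac1N\sum_{i\in I_3}w_iX_i-x\Big\|_\infty\le A\lambda\|x\|_2,\qquad \Big|x^\top\Big(\frac1N\sum_{i\in I_3}w_iX_i-x\Big)\Big|\le A\lambda\|x\|_2^2,$$
and $\max_i|w_i|\le A\|x\|_2\sqrt{\log n}$. Take $\hat w(t)=0$ if $\mathcal W$ is empty.

*Step 4. Debiasing.* With $\hat a_i(t)=\hat w_i(t)\hat\eta_i(t)$, compute
$$x^\top\hat\beta(t)+\frac1N\sum_{i\in I_3}\hat a_i(t)\,\varphi_t\big(Y_i-X_i^\top\hat\beta(t)\big).\tag{3}$$

**Output:** the average $\hat\theta(t;x)$ of (3) over the three cyclic rotations of the folds. For $\tau\in\mathcal U$, define $\hat\theta(\tau;x)$ and $\hat a_i(\tau)$ by their values at the nearest grid point.

The IQTE is estimated by $\hat\Delta_\tau=\hat\theta_1(\tau;x)-\hat\theta_2(\tau;x)$.

### 2.2 Explanation of Algorithm 1

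Steps 3 and 4 are the correction of Sun and Xia (2025), written in terms of weights as in Giessing and Wang (2023). The second constraint goes back to Cai, Cai and Guo (2021). Rotating the folds is the cross-fitting of Chernozhukov et al. (2018).

Step 2 estimates the sparsity function
$$\eta_i(t)=1/f\big(X_i^\top\beta(t)\mid X_i\big)=X_i^\top\beta'(t),$$
where $f$ is the conditional density of $Y$. The leading bias of (3) is the pilot error $\epsilon$ times the error in $\beta'(t)$. For $m=2$, the usual bound for a difference quotient of two pilots is $\epsilon/h+h^2$. Even with cross-fitting, this bound reaches only $s\log p=o(n^{2/5})$.

We instead estimate half the distance between two nearby quantiles directly, as a low quantile of absolute residuals. The score of that regression has variance of order $h$, so the error improves to $\epsilon/\sqrt h+h^2$. Regression of absolute residuals is a classical way to estimate scale (e.g., He, 1997). The gain here comes from letting the quantile level tend to zero.

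### 2.3 Statistical Inference for the IQTE

Set $\hat V_k(\tau)=\tau(1-\tau)n_k^{-1}\sum_{i=1}^{n_k}\hat a_{k,i}(\tau)^2$ and $\hat\sigma_\tau^2=\hat V_1(\tau)/n_1+\hat V_2(\tau)/n_2$. We use the interval $\hat\Delta_\tau\pm z_{1-\alpha/2}\hat\sigma_\tau$, and reject $H_0:\Delta_\tau\le0$ when $\hat\Delta_\tau>z_{1-\alpha}\hat\sigma_\tau$.

When $x$ is dense and $s$ is known, shorter intervals are possible. The next procedure removes unimportant coordinates before debiasing.

**Algorithm 2** (one group). Use Algorithm 1 with $h=\epsilon^{2/(2m+1)}$, and let $A'$ be a constant.

*Step 1. Screening.* On one half of the sample, compute $\tilde\beta_j=\hat\theta(\tau;e_j)$ for all $j$. Set
$$\hat T=\{j\le s^2\wedge p\}\cup\big\{j>s^2:|\tilde\beta_j|>A'(n^{-1/2}+\rho)\sqrt{\log(ej/s^2)}\big\}.$$

*Step 2. Debiasing.* On the other half, compute $\check\theta=\hat\theta(\tau;x_{\hat T})$, where $x_{\hat T}$ agrees with $x$ on $\hat T$ and is zero elsewhere.

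Thresholding only the coordinates with small loadings follows Xie and Huang (2025). The second half of the sample lets us do this without any control of the dependence among the $\tilde\beta_j$.

## 3 Theoretical Results

### 3.1 Uniform Convergence of the Debiased Estimator

Let $M$ be a constant, sufficiently large in terms of $m$ and $\overline{\mathcal U}$.

**Condition 1.** $\|X\|_{\psi_2}\le M$, and $\Sigma=\mathbb EXX^\top$ has smallest eigenvalue at least $1/M$.

**Condition 2.** Almost surely, $f(\cdot\mid X)$ is bounded by $M$, is $M$-Lipschitz, and satisfies $f(X^\top\beta(t)\mid X)\ge1/M$ for $t\in\overline{\mathcal U}$.

**Condition 3.** On $\overline{\mathcal U}$, the curve $\beta$ is $m+1$ times differentiable, with $\|\beta(t)\|_0\le s$ and $\|\beta^{(m+1)}(t)\|_2\le M$.

Let $\mathcal P(s)$ be the class of laws satisfying (1) and Conditions 1–3. Let $\mathcal P^\infty(s)$ be the subclass in which also $|f^{(l)}(\cdot\mid X)|\le M$ almost surely for all $l\le m$. Write
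$$\Theta=\mathcal P(s_1)\times\mathcal P(s_2),\qquad\Theta^\infty=\mathcal P^\infty(s_1)\times\mathcal P^\infty(s_2).$$
The constants $A$ and then $A'$ are taken sufficiently large in terms of $M$, $m$ and $\overline{\mathcal U}$.

**Remark 1.** For $m=2$, $\Theta^\infty$ is the model of Sun and Xia (2025), up to the values of the constants. Indeed, the bounds on $f,\dots,f^{(m)}$ and the identity $\partial_tQ=1/f(Q)$ bound $\partial_t^{m+1}Q$. The derivative bound in Condition 3 then follows from $\beta(t)=\Sigma^{-1}\mathbb E[XQ(t\mid X)]$.

That paper centers the covariates and states its density condition at every point of $\mathbb R^p$. Neither can hold literally, because $X^\top\beta'(t)>0$. We use uncentered covariates, as its simulations do, and read the density condition almost surely.

Put $\zeta=\epsilon/\sqrt h+h^m$. We first bound the errors of the two preliminary estimators.

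**Proposition 3.1.** Assume Conditions 1–3, $h\to0$ and $\epsilon^2=o(h)$. With probability at least $1-Cp^{-3}$, for all $t\in\mathcal G$,
$$\|\hat\beta(t)-\beta(t)\|_2+s^{-1/2}\|\hat\beta(t)-\beta(t)\|_1\le C\epsilon,\qquad\|\hat\gamma(t)-\beta'(t)\|_2\le C\zeta .$$

The bias of the debiased estimator is the product of these two errors.

**Proposition 3.2.** Under the same assumptions, there is an event $\mathcal E$, not depending on $x$, with $\mathbb P(\mathcal E^c)\le C/n$, and there are events $\mathcal E_x$ with $\mathbb P(\mathcal E_x^c)\le p^{-2}$, such that for all $\tau\in\mathcal U$ and $y\ge1$,
$$\mathbb P\Big(\mathcal E\cap\mathcal E_x\cap\big\{|\hat\theta(\tau;x)-x^\top\beta(\tau)|>C\|x\|_2(\epsilon\zeta+y/\sqrt n)\big\}\Big)\le6e^{-y^2}.$$

Let $\tilde w(t)$ be the weights given by Step 3 on each fold when $\eta_i(t)$ replaces $\hat\eta_i(t)$. They depend on the data only through the covariates. Define
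$$a_i(t)=\tilde w_i(t)\eta_i(t),\qquad V(t)=t(1-t)\,n^{-1}\sum_{i=1}^na_i(t)^2.$$
The limits below hold along every sequence of laws in $\Theta$ and of loadings, and therefore uniformly.

**Theorem 3.3 (Weak convergence).** Assume Conditions 1–3 and $s_k\log p=o(n_k^{\omega})$, and take $h_k=n_k^{-1/(4m+1)}$. On an enlarged probability space,
$$\sup_{\tau\in\mathcal U}\Big|\sqrt{n_k}\{\hat\theta_k(\tau;x)-x^\top\beta_k(\tau)\}-\mathbb G_k(\tau)\Big|=o_P(\|x\|_2),\qquad k=1,2.$$
Given the covariates, $\mathbb G_1$ and $\mathbb G_2$ are independent centered Gaussian processes with covariances
$$(\tau\wedge\tau'-\tau\tau')\,n_k^{-1}\sum_{i=1}^{n_k}a_{k,i}(\tau)a_{k,i}(\tau').$$
Moreover, $V_k(\tau)\asymp\|x\|_2^2$ uniformly in $\tau$ with probability tending to one, and $\sup_\tau|\hat V_k(\tau)/V_k(\tau)-1|=o_P(1)$.

For $m=2$, the condition is $s_k\log p=o(n_k^{4/9})$ and the bandwidth is $n_k^{-1/9}$.

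### 3.2 Inference Validity and Minimax Optimality

Fix $\tau\in\mathcal U$. Theorem 3.3 and Slutsky's lemma give the following.

**Corollary 3.4.** Under the assumptions of Theorem 3.3, $(\hat\Delta_\tau-\Delta_\tau)/\hat\sigma_\tau\to N(0,1)$ in distribution. The interval in Section 2.3 has asymptotic coverage $1-\alpha$, and the test has asymptotic level $\alpha$.

We now show that the sparsity condition cannot be relaxed. Say that a parameter space *admits root-$n$ normal inference* if there are statistics $\tilde\Delta$ and $\tilde\sigma>0$ and a constant $K$ such that, along every sequence of laws in that space,
$$(\tilde\Delta-\Delta_\tau)/\tilde\sigma\to N(0,1),\qquad\mathbb P\big(\tilde\sigma\le K\|x\|_2(n_1^{-1/2}+n_2^{-1/2})\big)\to1 .$$

**Theorem 3.5 (Sharp threshold).** Let $n_1\asymp n_2$ and $\|x\|_0\le s_1\wedge s_2$.

(a) $\Theta$ admits root-$n$ normal inference if and only if $s_k\log p=o(n_k^\omega)$ for $k=1,2$.

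(b) For $\Theta^\infty$, the same condition is sufficient, and the condition $s_k\log p=o\big(n_k^\omega(s_k\wedge\log n_k)^{1/(4m+1)}\big)$ is necessary.

**Remark 2.** In the least favorable construction, one undetectable sparse combination of covariates plays two roles. It shifts the response by order $\epsilon$, and it rescales the response by order $\epsilon/\sqrt h$ on a window of width $h$. The two effects together move the marginal quantile by $\epsilon^2/\sqrt h$, and smoothness permits $h\asymp\epsilon^{2/(2m+1)}$. The proof combines sparse mixtures, as in Cai and Guo (2017), with the idea of perturbing two nuisance components together (Robins et al., 2009).

For the minimax rates, fix $0<\alpha<1/2$ and $0<\alpha'<1-\alpha$. Let $L^*$ be the infimum of the maximal expected length over intervals that cover $\Delta_\tau$ with probability at least $1-\alpha$ throughout the parameter space. Let $\delta^*$ be the infimum of those $\delta>0$ for which some test has size at most $\alpha$ on $\{\Delta_\tau\le0\}$ and power at least $1-\alpha'$ on $\{\Delta_\tau=\delta\}$. Allowing $o(1)$ errors in these probabilities, as Sun and Xia do, does not affect the proofs.

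**Theorem 3.6 (Minimax rates).** Suppose $s_k\le p^\nu$ for a constant $\nu<1/2$. Over $\Theta$, for every $x$,
$$\sum_{k=1}^2\Big\{\frac{\Psi_{s_k}(x)}{\sqrt{n_k}}+\rho_k\|x\|_{(s_k)}\Big\}\ \lesssim\ L^*,\ \delta^*\ \lesssim\ \sum_{k=1}^2\Big(\frac1{\sqrt{n_k}}+\rho_k\Big)\Psi_{s_k}(x).\tag{4}$$
The upper bound is attained by Algorithm 2. Over $\Theta^\infty$, (4) holds with $\rho_k$ on the left multiplied by $(s_k\wedge\log n_k)^{-1/(4m+2)}$. In particular:

(a) If $s_k\log p\lesssim n_k^\omega$, then over both spaces and for every $x$,
$$L^*\asymp\delta^*\asymp\frac{\Psi_{s_1}(x)}{\sqrt{n_1}}+\frac{\Psi_{s_2}(x)}{\sqrt{n_2}} .$$

(b) If $\|x\|_0\lesssim s_1\wedge s_2$, then over $\Theta$,
$$L^*\asymp\delta^*\asymp\|x\|_2\sum_{k=1}^2\Big\{\frac1{\sqrt{n_k}}+\Big(\frac{s_k\log p}{n_k}\Big)^{\frac{4m+1}{4m+2}}\Big\}.$$

**Remark 3.** In (a), the assumption $s_k\le p^\nu$ is automatic. If $\|x\|_0\lesssim(s_1\wedge s_2)^2$, then $\Psi_{s_k}(x)\asymp\|x\|_2$. The rate of Sun and Xia therefore persists for loadings with quadratically larger support, and the interval of Corollary 3.4 is rate-optimal for them. For denser loadings, Algorithm 2 can do much better. The lower bound in (a) uses only Gaussian linear models with an intercept, so (a) is sharp in that submodel as well. The corresponding bounds of Xie and Huang (2026) match up to logarithmic factors.

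## 4 Discussion

An unknown heteroscedastic density changes the sparsity needed for root-$n$ inference. The threshold $n^{2m/(4m+1)}$ is polynomially smaller than $\sqrt n$ for every finite $m$.

Two questions remain open. First, over $\Theta^\infty$ with $m=2$, our necessary and sufficient conditions differ by the factor $(s\wedge\log n)^{1/9}$. Second, the two sides of (4) need not match when the sparsity exceeds the threshold and the loading is also dense. On the practical side, our tuning constants depend on $M$, and we have not studied their data-driven choice or the finite-sample performance of the procedures.

## Appendix: Proofs

Throughout, $n$ is sufficiently large. We use Bernstein's inequality in the following form. If $\xi_1,\dots,\xi_N$ are independent and $N^{-1}\sum_i\mathbb E|\xi_i|^l\le l!\,vK^{l-2}$ for all $l\ge2$, then with probability at least $1-2e^{-y}$,
$$\Big|N^{-1}\sum_i(\xi_i-\mathbb E\xi_i)\Big|\le C\big(\sqrt{vy/N}+Ky/N\big).$$

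### A.1 Proof of Proposition 3.1

The following lemma adapts the argument of Belloni and Chernozhukov (2011) to scores with small variance.

**Lemma A.1.** Let $(X_i,R_i)$, $i\in I$, be $N$ i.i.d. pairs satisfying Condition 1. Let $u\in(0,1)$, $v\in(0,1]$, $\epsilon^2=o(v)$, $\|b\|_0\le2s$ and $Z=R-X^\top b$. Suppose that, for constants $c_0,C_0>0$:

(i) $\mathbb E[\varphi_u(Z)^2\mid X]\le C_0v$ and $\|\mathbb E[\varphi_u(Z)\mid X]\|_{L_2}\le C_0\epsilon\sqrt v$;

(ii) the conditional density of $Z$ is at most $C_0$, and for $X$ in a set $G$ of probability $1-o(1)$ it is at least $c_0$ on $[-c_0v,c_0v]$.

If $A$ is large in terms of $M,c_0,C_0$, then $\hat b=\mathrm{QR}_I(R,u,A\lambda\sqrt v)$ satisfies
$$\|\hat b-b\|_2+s^{-1/2}\|\hat b-b\|_1\le C\epsilon\sqrt v$$
with probability at least $1-Cp^{-4}$.

*Proof.* Write $\|\delta\|_*=\|\delta\|_2+s^{-1/2}\|\delta\|_1$ and $\kappa=\epsilon\sqrt v$. Let $r$ be a constant multiple of $\kappa$, chosen below, so that $r=o(v)$. We have
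$$\ell_u(Z-d)-\ell_u(Z)=-d\varphi_u(Z)+D(Z,d),\qquad D(Z,d)=\int_0^d\big(\mathbb I\{Z\le y\}-\mathbb I\{Z\le0\}\big)dy .$$
The function $D(Z,\cdot)$ is nonnegative, is 1-Lipschitz, and vanishes at zero.

*Linear term.* Let $\Gamma=N^{-1}\sum_iX_i\varphi_u(Z_i)$. By (i), each coordinate of a summand has $l$th absolute moment at most $l!\,C^lv$ for $l\ge2$. Since $\lambda^2\le v$, Bernstein's inequality gives $\|\Gamma-\mathbb E\Gamma\|_\infty\le C\lambda\sqrt v$ with probability at least $1-2p^{-4}$. Also, $\|\mathbb E\Gamma\|_2\le C\kappa$ by (i) and Cauchy–Schwarz. Hence $|\Gamma^\top\delta|\le C\kappa\|\delta\|_*$ for all $\delta$.

*Curvature.* Put $\iota=\mathbb I\{|Z|\le c_0v\}$. Then $D(Z,d)\ge D(Z,\iota d)$, with equality if $|d|\le c_0v$. For $\|\delta\|_2\le r$, (ii) gives
$$\mathbb ED(Z,\iota X^\top\delta)\ge\frac{c_0}2\,\mathbb E\big[(X^\top\delta)^2\,\mathbb I\{X\in G,\ |X^\top\delta|\le c_0v\}\big]\ge c'\|\delta\|_2^2,$$
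where $c'=c_0/(4M)$. The last step holds because the excluded event has probability $o(1)$ and $\mathbb E(X^\top\delta)^4\le C\|\delta\|_2^4$.

Let $\Xi$ be the supremum, over $\|\delta\|_1\le r\sqrt s$, of the absolute deviation of $N^{-1}\sum_iD(Z_i,\iota_iX_i^\top\delta)$ from its mean. Let $\sigma_i$ be independent random signs and put $l=4\log p$. Symmetrization and the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) give
$$\|\Xi\|_{L_l}\le4r\sqrt s\,\Big\|\,\big\|N^{-1}\textstyle\sum_i\sigma_i\iota_iX_i\big\|_\infty\Big\|_{L_l}\le Cr\sqrt s\,p^{1/l}\big(\sqrt{vl/N}+l/N\big)\le C\kappa r .$$
The middle step integrates Bernstein's inequality, using $\mathbb E[\iota\mid X]\le Cv$. By Markov's inequality, $\Xi\le C\kappa r$ with probability at least $1-p^{-4}$.

*Conclusion.* Sparsity of $b$ gives $\|b+\delta\|_1-\|b\|_1\ge\|\delta\|_1-3\sqrt s\|\delta\|_2$. Suppose $\|\delta\|_*=r$ and write $y=\|\delta\|_2$. The penalized objective at $b+\delta$ exceeds its value at $b$ by at least
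$$c'y^2-C'\kappa r+A\kappa(r-4y)\ge(A-C')\kappa r-4A^2\kappa^2/c',$$
where $C'$ does not depend on $A$ or $r$. This is positive if $A\ge2C'$ and $r=9A\kappa/c'$. By convexity, $\|\hat b-b\|_*\le r$. ∎

*Proof of Proposition 3.1.* For Step 1, apply Lemma A.1 with $R=Y$, $b=\beta(u)$ and $v=1$. The score has conditional mean zero, and (ii) follows from Condition 2. A union bound covers the $O(n)$ levels used.

For Step 2, condition on $I_1$ and suppose these pilot bounds hold. Put $v=jh$, $Q_\pm=X^\top\beta(t\pm v)$ and $b_j=\{\beta(t+v)-\beta(t-v)\}/2$. Then $\|b_j\|_0\le2s$ and $v/M\le X^\top b_j\le Mv$. The centering error
$$d=X^\top\{\hat\beta(t+v)+\hat\beta(t-v)\}/2-(Q_++Q_-)/2$$
satisfies $\|d\|_{L_2}\le C\epsilon$. Let $Z=R^{(j)}-X^\top b_j$, and write $F$ and $f$ for the conditional distribution function and density. Then
$$\mathbb P(Z\le0\mid X)=F(Q_++d)-F(Q_-+d)=2v+\int_0^d\{f(Q_++y)-f(Q_-+y)\}\,dy .$$
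This probability is at most $2M^2v$, and the integral is at most $2M^2v|d|$ in absolute value. Since $v\to0$, (i) holds with $u=2v$ and with $C_0$ depending only on $M$.

The conditional density of $Z$ is at most $2M$. For $|y|\le v/(2M)$ it equals $f(Q_++d+y)+f(Q_-+d-y)$. This is at least $1/(2M)$ on the event $|d|\le1/(4M^2)$, whose probability tends to one. Thus (ii) holds.

Lemma A.1 and a union bound give $\|\hat b_j-b_j\|_2\le C\epsilon\sqrt h$ for all $t$ and $j$. By Taylor's formula, $b_j$ is within $Ch^{m+1}$ in $\ell_2$ of $\sum_{l\le m,\ l\text{ odd}}(jh)^l\beta^{(l)}(t)/l!$. The equations defining $c_j$ now give $\|h^{-1}\sum_jc_jb_j-\beta'(t)\|_2\le Ch^m$. ∎

### A.2 Proof of Proposition 3.2

By homogeneity, let $\|x\|_2=1$. Consider one rotation of the folds and write $\|y\|_N^2=N^{-1}\sum_{i\in I_3}y_i^2$. Let $\mathcal F$ be generated by the folds $I_1,I_2$ and the covariates in $I_3$.

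Let $\mathcal E$ be the event that the bounds of Proposition 3.1 hold and that
$$N^{-1}\sum_{i\in I_3}(X_i^\top\delta)^4\le C\|\delta\|_2^4$$
for each of the $2n$ vectors $\delta=\hat\beta(t)-\beta(t)$ and $\delta=\hat\gamma(t)-\beta'(t)$, $t\in\mathcal G$. These vectors are independent of $I_3$. By Markov's inequality for the fourth moment of a centered average, each bound fails with probability $O(n^{-2})$. Hence $\mathbb P(\mathcal E^c)\le C/n$.

Let $w_i^0$ be $X_i^\top\Sigma^{-1}x$ clipped at $\pm A\sqrt{\log n}$. For large $A$, sub-Gaussian tails give $\|\mathbb E[w_i^0X_i]-x\|_2\le1/n$. The product of $w_i^0$ with any unit linear form in $X_i$ is sub-exponential, with a norm bound that does not depend on $A$. Bernstein's inequality therefore shows that
$$\mathcal E_x=\{w^0\in\mathcal W,\ \|w^0\|_N\le C,\ \|(X_i^\top x)_i\|_N\le C\}$$
has probability at least $1-Cp^{-3}$. On $\mathcal E_x$, comparison with $w^0$ bounds $\|\hat w\|_N$ and $\|\tilde w\|_N$ from above. The second constraint and Cauchy–Schwarz bound them from below. Thus
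$$\|\hat a(t)\|_N\asymp\|a(t)\|_N\asymp1.\tag{5}$$

Fix $t\in\mathcal G$, and put $\delta=\hat\beta(t)-\beta(t)$, $d_i=X_i^\top\delta$ and $\hat\varphi_i=\varphi_t(Y_i-X_i^\top\hat\beta(t))$. Condition 2 gives $\mathbb E[\hat\varphi_i\mid\mathcal F]=-d_i/\eta_i+O(d_i^2)$. The conditional bias of (3) is therefore
$$\Big(x-\frac1N\sum_i\hat w_iX_i\Big)^\top\delta-\frac1N\sum_i\hat w_i\frac{\hat\eta_i-\eta_i}{\eta_i}d_i+O\Big(\frac1N\sum_i|\hat w_i|d_i^2\Big).$$
On $\mathcal E\cap\mathcal E_x$, the first term has absolute value at most $A\lambda\|\delta\|_1\le C\epsilon^2$. Clipping cannot increase $|\hat\eta_i-\eta_i|$, because $\eta_i\in[1/M,M]$. Hölder's inequality with exponents $2,4,4$ then bounds the other two terms by $C\epsilon\zeta$ and $C\epsilon^2$. Hence
$$|\text{conditional bias of (3)}|\le C\epsilon\zeta\qquad\text{for all }t\in\mathcal G.\tag{6}$$

Both events belong to $\mathcal F$. Given $\mathcal F$, Hoeffding's inequality and (5) show that (3) is within $Cy/\sqrt n$ of its mean, except with probability $2e^{-y^2}$. Condition 1 and $|X^\top\beta'(t)|\le M$ give $\|\beta'(t)\|_2\le C$, so rounding $\tau$ to the grid costs $O(1/n)$. Intersecting the events over the three rotations completes the proof. ∎

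### A.3 Proof of Theorem 3.3

Consider one group, let $\|x\|_2=1$, and work on the events of Section A.2. The assumptions give $\epsilon^2=o(h^{2m+1})$. Thus $\zeta\le2h^m$ and $\epsilon\zeta=o(h^{2m+1/2})=o(n^{-1/2})$.

*Stability of the weights.* Suppose $w$ and $w'$ minimize $\sum_ig_iw_i^2$ and $\sum_ig_i'w_i^2$ over the convex set $\mathcal W$, where $g_i,g_i'\asymp1$. Adding their first-order optimality inequalities gives
$$\sum_ig_i(w_i-w_i')^2\le\sum_i(g_i'-g_i)w_i'(w_i-w_i').$$
Hence $\|w-w'\|_N\le C\|((g_i-g_i')w_i')_i\|_N$. We have $\|\hat\eta(t)-\eta(t)\|_N\le C\zeta$ on $\mathcal G$, and Condition 2 gives $|\eta_i(t)-\eta_i(t')|\le M^4|t-t'|$. It follows that
$$\|\hat a(t)-a(t)\|_N\le C\zeta\sqrt{\log n}\quad(t\in\mathcal G),\qquad\|a(t)-a(t')\|_N\le C|t-t'|\quad(t,t'\in\mathcal U).\tag{7}$$
Together with (5), this proves the claims about $V$ and $\hat V$.

*Linearization.* The variables $U_i=F(Y_i\mid X_i)$ are i.i.d. uniform and independent of the covariates. Put $\xi_i=\hat a_i\hat\varphi_i-a_i(t-\mathbb I\{U_i\le t\})$, so that $|\xi_i|\le C\sqrt{\log n}$. The two scores differ with conditional probability at most $M|d_i|$. By (7),
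$$N^{-1}\sum_i\mathbb E[\xi_i^2\mid\mathcal F]\le C(\zeta^2+\epsilon)\log n.$$
Bernstein's inequality and a union bound give
$$\max_{t\in\mathcal G}\Big|N^{-1/2}\sum_i(\xi_i-\mathbb E[\xi_i\mid\mathcal F])\Big|=O_P\Big(\sqrt{\zeta^2+\epsilon}\,\log n+\frac{(\log n)^{3/2}}{\sqrt n}\Big)=o_P(1).$$
Using (6) and averaging over the rotations, we obtain
$$\max_{t\in\mathcal G}\big|\sqrt n\{\hat\theta(t;x)-x^\top\beta(t)\}-\mathbb S(t)\big|=o_P(1),\qquad\mathbb S(t)=n^{-1/2}\sum_{i=1}^na_i(t)(t-\mathbb I\{U_i\le t\}).$$

*Coupling.* Condition on the covariates. By (5) and (7), $\operatorname{Var}\{\mathbb S(t)-\mathbb S(t')\}\le C|t-t'|$. Choose $L=\lceil(\log n)^2\rceil$ points of $\mathcal G$ with mesh $O(1/L)$, and let $\pi(t)$ be the one nearest to $t$. Bernstein's inequality gives
$$\max_{t\in\mathcal G}|\mathbb S(t)-\mathbb S(\pi(t))|=O_P\big(\sqrt{\log n/L}+n^{-1/2}(\log n)^{3/2}\big)=o_P(1).$$
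For a continuous centered Gaussian process $\mathbb G$ with the covariance of $\mathbb S$, Dudley's entropy bound gives $\mathbb E\sup_{t\in\mathcal U}|\mathbb G(t)-\mathbb G(\pi(t))|\le C\sqrt{\log L/L}$.

We now use Yurinskii's coupling (Pollard, 2002, Chapter 10, Theorem 10). Let $\xi_i\in\mathbb R^L$ be independent and centered, let $d>0$, and put $B=Ld^{-3}\sum_i\mathbb E\|\xi_i\|_2^3$. Then $\sum_i\xi_i$ can be coupled with a centered Gaussian vector of the same covariance so that their distance exceeds $3d$ with probability at most $CB(1+|\log B|/L)$.

For $\mathbb S$ at the $L$ chosen points and $d=1/\log n$, we have $B=O((\log n)^{10}/\sqrt n)$. Extend the resulting Gaussian vector to a process $\mathbb G$ by sampling from its conditional law. The two oscillation bounds and the $O(1/n)$ rounding error complete the approximation. The construction is carried out independently in the two groups. ∎

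### A.4 Least Favorable Distributions

Our classes are invariant under sign changes of the coordinates, so assume $x_1\ge\dots\ge x_p\ge0$. Put $z=z_\tau$.

For a law $P_0$ and a prior $\Pi$ on laws, let $\mathrm{TV}$ and $\chi^2$ denote the total variation distance and chi-square divergence of $\int P^{\otimes n}d\Pi(P)$ from $P_0^{\otimes n}$. Recall that $\mathrm{TV}^2\le\chi^2$. Say that $(P_0,\Pi)$ has *gap* $d$ if $x^\top\beta_P(\tau)\ge x^\top\beta_{P_0}(\tau)+d$ for every $P$ in the support of $\Pi$. We use two classical inequalities.

**(H1)** (Hoeffding, 1948, Theorem 5.1.) Let $Z_j$ be i.i.d., and let $G$ be a symmetric square-integrable function of $q$ arguments. For index sets $S,S'$ of size $q$,
$$\operatorname{Cov}\{G(Z_S),G(Z_{S'})\}\le q^{-1}|S\cap S'|\operatorname{Var}G(Z_S).$$

**(H2)** (From Hoeffding, 1963, Theorem 4.) If $S,S'$ are independent uniform $q$-subsets of a set of size $p'$, then $\mathbb Ee^{y|S\cap S'|}\le\exp\{q^2(e^y-1)/p'\}$ for $y\ge0$.

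**Lemma A.2.** Fix $0<\nu<1/2$ and let $q=\lfloor s/2\rfloor\wedge\lfloor p^\nu\rfloor$. There is a pair $(P_0,\Pi)$ in $\mathcal P(s)$ with $\mathrm{TV}\to0$ and gap
$$c\|x\|_{(s)}(q\log p/n)^{(4m+1)/(4m+2)}.$$
There is such a pair in $\mathcal P^\infty(s)$ with the gap multiplied by $(s\wedge\log n)^{-1/(4m+2)}$.

*Proof. Step 1: covariates.* Put $s_0=\lfloor s/2\rfloor$ and $u=(x_1,\dots,x_{s_0})^\top/\|x\|_{(s_0)}$. Let the first $s_0$ coordinates of $X$ have law $N(u,I-uu^\top)$, and let the others be independent random signs. Pad $u$ with zeros. Then $u^\top X=1$, $\mathbb EXX^\top=I$, $\|X\|_{\psi_2}\le C$ and $x^\top u\ge\|x\|_{(s)}/\sqrt3$.

For a $q$-subset $S$ of $\{s_0+1,\dots,p\}$, put $W_S=q^{-1/2}\sum_{j\in S}X_j$. With a small constant $c_*$ chosen in Step 5, let
$$\mu=c_*\sqrt{q\log p/n},\qquad B=\sqrt q\wedge\sqrt{2\log(2/\mu^2)} .$$
Then $\mu\to0$, $1\le B^2\lesssim s\wedge\log n$ and $\mathbb P(|W_S|>B)\le\mu^2$. By Cauchy–Schwarz, conditioning on $|W_S|\le B$ changes $\mathbb EXX^\top$ by $O(\mu)$ in operator norm. It changes the sub-Gaussian norm by at most a constant factor, so Condition 1 is preserved.

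Write $\mathbb E_B$ for expectation over $W=W_S$ under this conditioning. The conditional law of $W$ is symmetric, does not depend on $S$, and satisfies $1/2\le\mathbb E_BW^2\le1$.

*Step 2: responses.* Take $D=1$ for $\mathcal P(s)$ and $D=B$ for $\mathcal P^\infty(s)$. Set $h=(\mu D)^{2/(2m+1)}$, so that $Bh\to0$. Fix a smooth function $\psi:\mathbb R\to[0,1]$ that equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Define
$$g(v)=\mu\,\psi(v-z)+\frac{\mu}{\sqrt h}(v-z)\,\psi\Big(\frac{v-z}h\Big),\qquad T_w(v)=v+wg(v).$$
Direct differentiation gives
$$|g|\le2\mu,\qquad|g^{(l)}|\le Ch^{m+1-l}/D\quad(1\le l\le m+1),\qquad\int(g^2+g'^2)\le C\mu^2.\tag{8}$$
For $|w|\le B$ and $0\le l\le m$, we therefore have $|wg^{(l)}|\le CBh\to0$. Thus $T_w$ is an increasing diffeomorphism, equal to the identity outside $\mathcal I=[z-1,z+1]$.

Under $P_S$, draw $X$ conditionally on $|W_S|\le B$, and set $Y=T_{W_S}(\xi)$ with an independent $\xi\sim N(0,1)$. Because $u^\top X=1$, model (1) holds exactly, with
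$$\beta_S(t)=z_tu+g(z_t)q^{-1/2}\mathbf 1_S.$$
The conditional density is $f(y\mid w)=\phi(v)/T_w'(v)$, where $v=T_w^{-1}(y)$.

Under $P_0$, draw $X$ without conditioning, and draw $Y$ independently with density $\bar f=\mathbb E_Bf(\cdot\mid W)$. Let $\bar F$ and $\bar Q$ be its distribution and quantile functions. Then (1) holds with $\beta_0(t)=\bar Q(t)u$. Let $\Pi$ be uniform on the laws $P_S$.

*Step 3: membership in the classes.* All coefficient vectors have at most $s_0+q\le s$ nonzero entries, and (8) bounds $\|\beta_S^{(m+1)}\|_2$ on $\overline{\mathcal U}$.

The derivative $f^{(l)}(\cdot\mid w)$ involves derivatives of $T_w$ up to order $l+1$, and for $l\ge1$ the highest one enters linearly. Hence
$$|f^{(l)}(\cdot\mid w)|\le C\quad(l<m),\qquad|f^{(m)}(\cdot\mid w)|\le C(1+|w|/D).$$
Averaging gives $|\bar f^{(l)}|\le C$ for $l\le m$. All these densities are bounded below on $\mathcal I$, and their distribution functions equal $\Phi$ outside $\mathcal I$. Since $m\ge2$, Condition 2 follows. Condition 3 for $P_0$ follows from Remark 1.

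Thus all the laws lie in $\mathcal P(s)$, and they lie in $\mathcal P^\infty(s)$ when $D=B$. The constants in this step depend only on $m$ and $\overline{\mathcal U}$.

*Step 4: the gap.* Put $\kappa=\mu/\sqrt h$. For $|v-z|\le h/2$, we have $g(v)=\mu+\kappa(v-z)$. Since $\kappa B\to0$ and $\mu B=o(h)$,
$$T_w^{-1}(z)=z-\frac{\mu w}{1+\kappa w}\qquad(|w|\le B).$$
Taylor's formula and the symmetry of $W$ give
$$\bar F(z)-\tau=\mathbb E_B\Phi\big(T_W^{-1}(z)\big)-\Phi(z)\ge\phi(z)\,\mathbb E_B\frac{\mu\kappa W^2}{1-\kappa^2W^2}-C\mu^2\ge\frac{c\mu^2}{\sqrt h}.$$
As $\bar f\le C$, it follows that $z-\bar Q(\tau)\ge c\mu^2/\sqrt h$. The entries of $x$ are nonnegative and $g(z)>0$, so
$$x^\top\{\beta_S(\tau)-\beta_0(\tau)\}\ge\{z-\bar Q(\tau)\}\,x^\top u\ge c\|x\|_{(s)}\,\mu^{\frac{4m+1}{2m+1}}D^{-\frac1{2m+1}} .$$
This is the claimed gap in both cases.

*Step 5: indistinguishability.* Let $\pi_B=P_0(|W_S|\le B)\ge1-\mu^2$. The likelihood ratio of one observation is
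$$L_S=\frac{\mathbb I\{|W_S|\le B\}}{\pi_B}\,\frac{f(Y\mid W_S)}{\bar f(Y)} .$$
By the definition of $\bar f$, we have $\mathbb E_0[L_S\mid Y]=1$. The substitution $y=T_w(v)$ and (8) give
$$\int\{f(y\mid w)-\phi(y)\}^2dy\le Cw^2\int(g^2+g'^2)\le Cw^2\mu^2.$$
For each $y$, the variance of $f(y\mid W)$ is at most $\mathbb E_B\{f(y\mid W)-\phi(y)\}^2$, and it vanishes outside $\mathcal I$. Therefore
$$\mathbb E_0L_S^2=\frac1{\pi_B}\Big(1+\int\frac{\operatorname{Var}_Bf(y\mid W)}{\bar f(y)}dy\Big)\le1+C\mu^2,$$
with $C$ independent of $c_*$.

Under $P_0$ and given $Y$, the ratio $L_S$ is a symmetric function of the i.i.d. signs indexed by $S$. Applying (H1) conditionally on $Y$ gives
$$\mathbb E_0L_SL_{S'}\le1+C\mu^2|S\cap S'|/q.$$
By (H2),
$$1+\chi^2=\mathbb E_{S,S'}(\mathbb E_0L_SL_{S'})^n\le\mathbb E\exp\big(Cc_*^2|S\cap S'|\log p\big)\le\exp\big(2p^{2\nu+Cc_*^2-1}\big).$$
This tends to one if $Cc_*^2<1-2\nu$. ∎

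The second construction uses Gaussian linear models. Its priors follow Collier et al. (2017) and Xie and Huang (2025), who build on Chhor et al. (2024).

**Lemma A.3.** For each $\alpha_0>0$, there is a pair $(P_0,\Pi)$ in $\mathcal P^\infty(s)$ with $\mathrm{TV}\le\alpha_0$ and gap $c\Psi_s(x)/\sqrt n$, where $c>0$ depends on $\alpha_0$.

*Proof.* Let the last coordinate of $X$ equal one, and let the others be i.i.d. $N(0,1)$. Consider vectors $\theta\ge0$ with $\theta_p=0$, $\|\theta\|_0\le s-2$ and $\|\theta\|_2\le\epsilon$. Under $P_\theta$, let
$$Y=X^\top\theta+\sqrt{1-\|\theta\|_2^2}\,\xi,$$
with an independent $\xi\sim N(0,1)$. These laws lie in $\mathcal P^\infty(s)$. Since $x_p\|\theta\|_2^2\le\|\theta\|_\infty x^\top\theta$, the functional under $P_\theta$ exceeds that under $P_0$ by at least
$$x^\top\theta-|z|x_p\|\theta\|_2^2\ge x^\top\theta/2.$$
For independent draws $\theta,\theta'$ from a prior, Gaussian integration gives
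$$1+\chi^2=\mathbb E(1-\theta^\top\theta')^{-n}\le\mathbb Ee^{2n\theta^\top\theta'}.$$
Fix a small $b>0$ and consider three priors.

(1) Take $\theta=\sqrt{b/n}\,e_1$. Then $1+\chi^2\le e^{2b}$, and the gap is of order $x_1/\sqrt n$.

(2) Put $j_0=s^2\wedge(p-1)$ and $H=\|x\|_{(j_0)}\asymp\|x\|_{(s^2)}$. If $x_1>b^2H$, prior (1) already has gap of order $H/\sqrt n$. Otherwise, let $\theta_j=B_j/\sqrt n$ for $j\le j_0$, with independent $B_j\sim\mathrm{Bernoulli}(bx_j/H)$. Condition on
$$\sum_jB_j\le s-2,\qquad\sum_jx_jB_j\ge bH/2.$$
The first sum has mean at most $bs\le3b(s-2)$. The second has mean $bH$ and variance at most $b^3H^2$. By the Markov and Chebyshev inequalities, the event has probability at least $1-7b$. Hence $1+\chi^2\le(1-7b)^{-2}\exp\{(e^2-1)b^2\}$, and the gap is of order $H/\sqrt n$.

(3) For $s^2<j\le p$, let $\theta=\mu\mathbf 1_S/\sqrt n$, where $S$ is a uniform $(s-2)$-subset of $\{1,\dots,j-1\}$ and $e^{2\mu^2}=1+b(j-1)/(s-2)^2$. By (H2), $1+\chi^2\le e^b$. Concavity of the logarithm gives $\mu^2\ge(b/4)\log(ej/s^2)$, so the gap is at least of order $sx_j\sqrt{\log(ej/s^2)/n}$.

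For small $b$, all these priors have $\mathrm{TV}\le\alpha_0$. Choose the one with the largest gap. ∎

### A.5 Proof of Theorem 3.5

Sufficiency follows from Theorem 3.3 and Corollary 3.4.

Suppose the stated necessary condition fails for one group, say $k=1$. Pass to a subsequence along which the corresponding ratio is bounded away from zero, and fix the law of group 2. Apply Lemma A.2 with $\nu=\omega$. Since $p\ge n_1$,
$$q\log p\gtrsim(s_1\log p)\wedge(n_1^\omega\log n_1).$$
By (2), in both (a) and (b) we obtain a pair with $\mathrm{TV}\to0$ and gap $d=c\|x\|_2/\sqrt{n_1}$.

Suppose root-$n$ normal inference is possible, and let $\Delta^0$ be the IQTE under $P_0$. Uniformly over the support of $\Pi$, we have $\mathbb P(\tilde\Delta\ge\Delta_\tau)\to1/2$. As $\mathrm{TV}\to0$,
$$P_0(\tilde\Delta\ge\Delta^0+d)\ge1/2-o(1).$$
On the other hand, normality under $P_0$, the bound on $\tilde\sigma$ and $n_1\asymp n_2$ show that this probability is at most $1-\Phi(c')+o(1)$ for some $c'>0$. This is a contradiction. ∎

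### A.6 Proof of Theorem 3.6

*Lower bounds.* Fix the law of one group. In the other, take a pair from Lemma A.2 or A.3 with gap $d$ and
$$\mathrm{TV}\le\alpha_0<(1-2\alpha)\wedge(1-\alpha-\alpha').$$
Under $P_0$, the lower endpoint of a valid interval is at most $\Delta^0$ with probability at least $1-\alpha$. Its upper endpoint is at least $\Delta^0+d$ with probability at least $1-\alpha-\alpha_0$. Therefore $L^*\ge(1-2\alpha-\alpha_0)d$.

For testing, let $0<\delta\le d$. In every law of the pair, replace $X$ by $-X$, which reverses the sign of the gap. Then add to $Y$ a common multiple of the first covariate, chosen so that $\Delta_\tau=\delta$ under $P_0$. (If the pair is placed in group 2, the sign reversal is used for intervals instead of for tests.) In both constructions, the coefficient support together with coordinate 1 has size at most $s$, so the laws remain in their classes.

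Now $\Pi$ is supported on $\{\Delta_\tau\le0\}$. A test of size $\alpha$ thus has power at most $\alpha+\alpha_0<1-\alpha'$ at $P_0$, and so $\delta^*\ge d$.

When $s\le p^\nu$, we have $q\asymp s$ in Lemma A.2. The largest of the four resulting gaps gives the left side of (4), and likewise its version for $\Theta^\infty$.

*Upper bounds.* Consider one group. Write $r=n^{-1/2}+\rho$, $L_j=\log(ej/s^2)$ and $\beta=\beta(\tau)$. The bandwidth in Algorithm 2 gives $\epsilon\zeta\asymp\rho$.

On the first half of the sample, let $\mathcal E'=\mathcal E\cap\bigcap_j\mathcal E_{e_j}$. Then $\mathbb P(\mathcal E')\to1$, and Proposition 3.2 gives
$$\mathbb P\big(\mathcal E'\cap\{|\tilde\beta_j-\beta_j|>C_1ry\}\big)\le6e^{-y^2}\qquad(y\ge1).$$
If $A'\ge2C_1$, then
$$\mathbb E\big[|\hat T|\,\mathbb I_{\mathcal E'}\big]\le s^2+s+6\sum_{j>s^2}(s^2/j)^4\le4s^2 .$$
Since $\|x_{\hat T}\|_2^2\le(1+|\hat T|/s^2)\|x\|_{(s^2)}^2$, we have $\|x_{\hat T}\|_2=O_P(\Psi_s(x))$. Proposition 3.2, applied to the second half conditionally on the first, yields
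$$\check\theta-x_{\hat T}^\top\beta=O_P(r\Psi_s(x)).$$

For $j\notin\hat T$, we have $|\beta_j|\le A'r\sqrt{L_j}+|\tilde\beta_j-\beta_j|$. Therefore
$$\mathbb E\Big[\mathbb I_{\mathcal E'}\sum_{j\notin\hat T}|x_j\beta_j|\Big]\le Cr\sum_{j>s^2:\ \beta_j\ne0}|x_j|\sqrt{L_j}\le Cr\Psi_s(x).$$
Thus $\check\theta-x^\top\beta=O_P(r\Psi_s(x))$, uniformly over $\mathcal P(s)$ and $x$.

Let $d$ be a sufficiently large constant multiple of the right side of (4). Uniformly over $\Theta$, we have $|\check\theta_1-\check\theta_2-\Delta_\tau|<d$ with probability at least $1-(\alpha\wedge\alpha')$. The interval $\check\theta_1-\check\theta_2\pm d$ gives $L^*\le2d$. The test that rejects when $\check\theta_1-\check\theta_2>d$ gives $\delta^*\le2d$.

Part (a) now follows from (2). Part (b) follows because $\|x\|_{(s_k)}\asymp\Psi_{s_k}(x)\asymp\|x\|_2$ for the loadings considered there. ∎

## References

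Belloni, A. and Chernozhukov, V. (2011). $\ell_1$-penalized quantile regression in high-dimensional sparse models. *Ann. Statist.*, 39:82–130.

Belloni, A., Chernozhukov, V. and Kato, K. (2019). Valid post-selection inference in high-dimensional approximately sparse quantile regression models. *J. Amer. Statist. Assoc.*, 114:749–758.

Bradic, J. and Kolar, M. (2017). Uniform inference for high-dimensional quantile regression: linear functionals and regression rank scores. arXiv:1702.06209.

Cai, T., Cai, T. T. and Guo, Z. (2021). Optimal statistical inference for individualized treatment effects in high-dimensional models. *J. R. Stat. Soc. Ser. B*, 83:669–719.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.*, 45:615–646.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.*, 21:C1–C68.

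Chhor, J., Mukherjee, R. and Sen, S. (2024). Sparse signal detection in heteroscedastic Gaussian sequence models: sharp minimax rates. *Bernoulli*, 30.

Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. *Ann. Statist.*, 45:923–958.

Giessing, A. and Wang, J. (2023). Debiased inference on heterogeneous quantile treatment effects with regression rank-scores. *J. R. Stat. Soc. Ser. B*, 85:1561–1588.

He, X. (1997). Quantile curves without crossing. *Amer. Statist.*, 51:186–192.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.*, 19:293–325.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 58:13–30.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.*, 15:2869–2909.

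Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Pollard, D. (2002). *A User's Guide to Measure Theoretic Probability*. Cambridge University Press.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.*, 3:1305–1321.

Sun, J. and Xia, Y. (2025). Minimax rate-optimal inference for individualized quantile treatment effects in high-dimensional models. arXiv:2503.18523.

Xie, J. and Huang, D. (2025). Minimax and adaptive estimation of general linear functionals under sparsity. arXiv:2509.25595.

Xie, J. and Huang, D. (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.

Yan, Y., Wang, X. and Zhang, R. (2023). Confidence intervals and hypothesis testing for high-dimensional quantile regression: convolution smoothing and debiasing. *J. Mach. Learn. Res.*, 24(245):1–49.

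Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. Ser. B*, 76:217–242.

Zhao, T., Kolar, M. and Liu, H. (2015). A general framework for robust testing and confidence regions in high-dimensional quantile regression. arXiv:1412.8724.
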